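# Structure and Minimality of the Transfer-Matrix Expansion for the Potts Model in an Arbitrary Field on Lattice Strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Potts model in a field that divides the spin values into $r$ classes, whose sizes may be any complex numbers. For cyclic planar strips of width $L$ and length $m$ we prove that $Z=\sum_\omega \mu(\omega)\,\mathrm{Tr}[(T_\omega)^m]$. Here $\omega$ is a word in the classes, $\mu(\omega)$ is a product of Chebyshev polynomials, and $T_\omega$ is an explicit transfer matrix. We also give formulas for Möbius and free strips. For a field acting on $s$ of the $q$ values, the number of terms is at most $(\frac13+o(1))6^L$ for every $s$. The known expansion requires integer $s$ and has $(s+4)^{L-o(L)}$ terms. We then prove a matching lower bound. For integer class sizes, any uniform field and any width, the characteristic polynomials of the $T_\omega$ are irreducible as polynomials in the row-dependent longitudinal couplings, for all but finitely many values of the transverse coupling. This determines the exact minimal number of terms for generic row couplings.

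## I. Introduction

Let the $q$ spin values of a Potts model on a graph $G$ be divided into classes $a=1,\dots,r$ of sizes $q_a$, so that $q=\sum_a q_a$. Give an edge $e$ the weight $1+v_e$ when its two spins agree, and give a spin of class $a$ at a vertex $x$ the weight $w_{x,a}$. Every external field has this form. The cluster expansion [1,2] is

$$Z(G)=\sum_{A\subseteq E(G)}\ \prod_{e\in A}v_e\ \prod_{C}\Big(\sum_a q_a\,w_a(C)\Big),\qquad w_a(C)=\prod_{x\in C}w_{x,a},\tag{1.1}$$

where $C$ runs over the clusters (components) of the spanning subgraph with edge set $A$. This defines $Z$ for complex $q_a$. The field is *uniform* if $w_{x,a}=w_a$. A *conventional* field has $(q_1,q_2)=(1,q-1)$ and $(w_1,w_2)=(w,1)$.

For a conventional field, Chang and Shrock [3] showed that cyclic strips of width $L$ and length $m$ satisfy

$$Z=\sum_{d=0}^{L}c^{(d)}(q-1)\,\mathrm{Tr}[(T_d)^m],\tag{1.2}$$

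where $c^{(d)}(q)=U_{2d}(\sqrt q/2)$. Equivalently,

$$c^{(0)}=1,\qquad c^{(1)}=q-1,\qquad c^{(d-1)}+2c^{(d)}+c^{(d+1)}=q\,c^{(d)}.\tag{1.3}$$

Shrock and Xu [4] extended (1.2) to class sizes $(s,q-s)$ with $s$ an integer; see also Sec. III of [5]. Their coefficients are $c^{(d)}(q-s)$, and their number of terms is

$$N_{Zh,L,s}=\sum_{j=0}^L\binom Lj\binom{2j}{j}s^{L-j}.\tag{1.4}$$

That expansion does not display the symmetry $s\leftrightarrow q-s$, and it contains repeated eigenvalues. The multiplicities were found by explicit calculation for $L\le2$ [4,5]. Even for $s=1$, the arguments of these papers give only an upper bound on the number of distinct eigenvalues.

In this paper we find the structure for all widths, all fields and all complex class sizes (Theorems 2.1–2.3). We then show that, apart from one explicit merging of $1\times1$ blocks, the cyclic expansion cannot be shortened (Theorem 3.1 and Corollary 3.4). The lower bound allows a uniform field and a uniform transverse coupling, but needs the longitudinal coupling to vary from row to row. It does not decide whether further eigenvalues coincide when all couplings are equal.

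Our height model adapts Pasquier's construction [6]. The zero-field decomposition and its truncation at Beraha numbers are discussed in [7,8]. For integers $q_a\ge4$, our amplitudes are the dimensions of the irreducible representations of a free product of quantum permutation groups [9]. This suggested the weights below, although the proofs do not use it. The link states in Sec. II D are a class-labelled version of the standard cell modules [10]. Recurrence orders for uniform free strips in zero field are studied in [11]; we use nothing from that work.

## II. General Structure of the Partition Function in an Arbitrary Field

### A. Basic method

Write a word in the letters $1,\dots,r$ as a product of maximal runs, and define

$$\mu(a_1^{d_1}\cdots a_k^{d_k})=\prod_{j=1}^k c^{(d_j)}(q_{a_j}),\qquad \mu(\emptyset)=1 .\tag{2.1}$$

Let $\Gamma$ be the following tree with root $\emptyset$. It has a node for each word. For each word $\eta$ and letter $a$ it also has a *spin node* $[\eta,a]$, of class $a$, adjacent to $\eta$ and to $\eta a$. Put

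$$\mu([\eta,a])=\mu(\eta)+\mu(\eta a).\tag{2.2}$$

Then, for each spin node $z$, word $\eta$ and class $a$,

$$\sum_{\eta'\sim z}\mu(\eta')=\mu(z),\qquad \sum_{z'\sim\eta,\ z'\text{ of class }a}\mu(z')=q_a\,\mu(\eta).\tag{2.3}$$

The first identity is (2.2). The second is $c^{(0)}+c^{(1)}=q_a$ if $\eta$ does not end in $a$. Otherwise it is the recursion (1.3), applied to the last run of $\eta$.

Delete the nodes of weight zero, and let $\Gamma_*$ be the component of the root. The identities (2.3) still hold on $\Gamma_*$. For generic $q_a$ we have $\Gamma_*=\Gamma$.

A *path* is a walk $(\eta_0,z_1,\eta_1,\dots,z_L,\eta_L)$ in $\Gamma_*$ with $\eta_0=\emptyset$. Let $\mathcal W_{L,\omega}$ have as its basis the paths with $\eta_L=\omega$, and let $n_{L,\omega}$ be its dimension. For a word $\omega\in\Gamma_*$, this is nonzero exactly when $|\omega|\le L$.

Let $\pi_{i,a}$ project onto the paths in which $z_i$ has class $a$. The operator $D_i$ ($1\le i\le L$) changes only $z_i$, and $J_i$ ($1\le i<L$) changes only $\eta_i$. Their matrix elements between paths are

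$$\langle z_i'|D_i|z_i\rangle=\delta_{\eta_{i-1},\eta_i}\frac{\mu(z_i')}{\mu(\eta_i)},\qquad \langle \eta_i'|J_i|\eta_i\rangle=\delta_{z_i,z_{i+1}}\frac{\mu(\eta_i')}{\mu(z_i)}.\tag{2.4}$$

We build strips on $L$ concentric circular tracks. A *period* $T$ is an ordered product of factors of three kinds, each with its own parameters:

- $v+D_i$ adds a longitudinal edge of weight $v$, and a new vertex, on track $i$.
- $1+vJ_i$ adds a rung of weight $v$ between the current vertices of tracks $i$ and $i+1$.
- $K_i=\sum_aw_a\pi_{i,a}$ applies a field to the current vertex of track $i$.

Each track must receive at least one longitudinal edge. Let $G_m$ be the cyclic strip made of $m$ periods, and let $T_\omega$ be the action of $T$ on $\mathcal W_{L,\omega}$. The square, triangular and honeycomb strips of [3] are all of this form. For the square lattice we write

$$T=\prod_{i=1}^L(v_i+D_i)\;H_0,\qquad H_0=\prod_{i=1}^LK_i\prod_{i=1}^{L-1}(1+uJ_i).\tag{2.5}$$

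### B. Cyclic strips

**Theorem 2.1.** *For every period and all complex $q_a$,*

$$Z(G_m)=\sum_{\omega\in\Gamma_*,\ |\omega|\le L}\mu(\omega)\,\mathrm{Tr}[(T_\omega)^m].\tag{2.6}$$

*Proof.* Expand the edge factors in $T^m$. Each term corresponds to an edge set $A$, with a $D_i$ for every absent longitudinal edge and a $J_i$ for every present rung. Draw the term in an annulus, cutting a gap in the track for each $D_i$ and drawing a rung for each $J_i$. The components of the drawing are the clusters. Call the components of its complement *faces*, and call both clusters and faces *regions*.

The tracks divide the annulus into lanes $0,\dots,L$. The trace assigns a spin node to each track arc between consecutive gaps, and a word to each lane arc between consecutive rungs. Lane $0$ carries $\emptyset$ and lane $L$ carries $\omega$. The Kronecker deltas in (2.4) force a single node $h_X$ on each region $X$, and adjacent regions carry adjacent nodes. A cluster $C$ whose node has class $a$ receives the field factor $w_a(C)$.

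Each gap contributes $\mu$ for the track arc that starts there and $1/\mu$ for the face passing through it. Each rung contributes $\mu$ for the lane arc that starts there and $1/\mu$ for its cluster. A cluster consists of track arcs joined by rungs, and a face consists of lane arcs joined through gaps. Hence $X$ receives $\mu(h_X)^{\epsilon(X)}$, where $\epsilon$ is the Euler characteristic.

Thicken the clusters slightly. Their boundaries are disjoint circles, so the regions form a tree under adjacency. Let $F_0,C_1,F_1,\dots,C_k,F_k$ be the route in this tree from lane $0$ to lane $L$. The $C_j$ are the clusters that wind around the annulus. The *parent* of any other region is its neighbour towards the route.

A region on the route is an annulus with one hole per child. Any other region is a disc with one hole per child. Therefore

$$\prod_X\mu(h_X)^{\epsilon(X)}=\prod_{X\text{ off the route}}\frac{\mu(h_X)}{\mu(h_{\mathrm{parent}(X)})}.$$

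Sum over the nodes off the route, starting from the leaves. By (2.3), each face gives $1$ and each cluster gives $\sum_aq_aw_a(C)$. Thus

$$\mathrm{Tr}[(T_\omega)^m]=\sum_A\prod_{e\in A}v_e\prod_{C\text{ not winding}}\Big(\sum_aq_aw_a(C)\Big)\sum_{(\emptyset,z_1,\dots,z_k,\omega)}\ \prod_{j=1}^k w_{\mathrm{class}(z_j)}(C_j).\tag{2.7}$$

Multiply by $\mu(\omega)$. Now sum successively over $\omega,z_k,\eta_{k-1},\dots,z_1$, using (2.3). Each $C_j$ acquires the factor $\sum_aq_aw_a(C_j)$, and we obtain (1.1). $\Box$

For a conventional field, $c^{(1)}(1)=0$, so every spin node of class 1 is a leaf of $\Gamma_*$. Only the words $2^d$ remain, with amplitudes $c^{(d)}(q-1)$. For generic $q$ the path counts satisfy

$$n_{L+1,0}=2n_{L,0}+n_{L,1},\qquad n_{L+1,d}=n_{L,d-1}+3n_{L,d}+n_{L,d+1}.$$

These are the coefficients and dimensions of [3].

### C. Dimensions

**Theorem 2.2.** *On the full tree $\Gamma$, the dimension $n_{L,\omega}=n(L,d)$ depends only on $d=|\omega|$. It is determined by $n(0,d)=\delta_{d,0}$ and*

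$$\begin{aligned}n(L+1,0)&=r\,n(L,0)+r\,n(L,1),\\ n(L+1,d)&=n(L,d-1)+(r+1)\,n(L,d)+r\,n(L,d+1)\qquad(d\ge1).\end{aligned}\tag{2.8}$$

*For $r\ge2$, the total $N_L=\sum_dr^d\,n(L,d)$ satisfies*

$$N_L\sim\frac{r-1}{r+1}\,(2r+2)^L\qquad(L\to\infty).\tag{2.9}$$

*For all $q_a$, the number of terms in (2.6) is at most $N_L$.*

*Proof.* The root has $r$ neighbours, every other word has $r+1$, and every spin node has two. Classifying paths by their last two steps gives (2.8), and also

$$N_{L+1}=(2r+2)N_L-2n(L,0).$$

Let $F(x)=\sum_Ln(L,0)x^L$. Decomposing a closed walk at its returns to the root gives $F=1/(1-rxE)$. Here $E=1/(1-xF)$ counts the closed walks from a spin node that stay in its subtree. Hence

$$xF^2-(1+x-rx)F+1=0.$$

The series converges for $|x|<(1+\sqrt r)^{-2}$, and for positive $x$ in this range it is the smaller root. At $x=1/(2r+2)$ the roots are $2$ and $r+1$. So $N_Lx^L\to1-2xF(x)=(r-1)/(r+1)$. The last claim holds because $\Gamma_*\subseteq\Gamma$. $\Box$

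**Table I.** The dimensions $n(L,d)$ and totals $N_L$ for two classes of arbitrary sizes. The last column is (1.4) at $s=4$.

| $L\backslash d$ | 0 | 1 | 2 | 3 | 4 | 5 | $N_L$ | $N_{Zh,L,4}$ |
|---|---|---|---|---|---|---|---|---|
| 1 | 2 | 1 | | | | | 4 | 6 |
| 2 | 6 | 5 | 1 | | | | 20 | 38 |
| 3 | 22 | 23 | 8 | 1 | | | 108 | 252 |
| 4 | 90 | 107 | 49 | 11 | 1 | | 604 | 1734 |
| 5 | 394 | 509 | 276 | 84 | 14 | 1 | 3444 | 12276 |

### D. Möbius strips

For Möbius strips we need a basis on which reflection acts simply. A *diagram* is a noncrossing partition of points on the left and right sides of a rectangle, with a class attached to each block. Diagrams are multiplied by gluing. The product is zero if two glued points have different classes. Each interior component of class $a$ is erased and replaced by a factor $q_a$.

We represent $D_i$ and $J_i$ by the usual detach and join diagrams, summed over all class labels. We represent $\pi_{i,a}$ by the identity diagram, summed over the labellings in which strand $i$ has class $a$. Closing up $T^m$ then reproduces (1.1).

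A *link state* of type $\omega$ is a diagram with $|\omega|$ right-hand points. These must lie in distinct blocks, each reaching the left side, whose classes spell $\omega$. We call these blocks *marked*. Diagrams act on link states by multiplication, and a result that is not a link state is set to zero. This respects products, since gluing cannot increase the number of blocks that meet both sides.

Let $\hat T_\omega$ be the resulting matrix of $T$. Its entries are polynomials in all the parameters. Let $R$ reverse the order of the points, and let a bar denote reversal of a word or diagram. For palindromes define

$$\tau(\emptyset)=1,\qquad \tau(\xi a\bar\xi)=\mu(\xi a),\qquad \tau(\xi aa\bar\xi)=-\mu(\xi).\tag{2.10}$$

**Theorem 2.3.** *Glue the ends of $m$ periods with the order of the tracks reversed. For all complex $q_a$, the resulting strip has*

$$Z=\sum_{\omega=\bar\omega,\ |\omega|\le L}\tau(\omega)\,\mathrm{Tr}[R\,(\hat T_\omega)^m].\tag{2.11}$$

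*Proof.* We first match link states with paths in $\Gamma$. Scan the left-hand points in order. Keep a list of the *open* blocks: those that have begun, and that are marked or have a point still to come. Let $\eta_i$ be the word of their classes after point $i$.

By planarity, point $i$ either begins a new block or belongs to the last open block. In the first case put $z_i=[\eta_{i-1},a]$, where $a$ is its class. In the second case let $z_i$ be the neighbour of $\eta_{i-1}$ towards the root. Then $\eta_i$ is the longer or the shorter neighbour of $z_i$, according as the block stays open or closes. This is a bijection, and it preserves the sequence of classes.

Next regard each side of (2.11) as a linear function $\Phi$ of a diagram in place of $T^m$, for all widths at once. Both sides satisfy $\Phi(XY)=\Phi(Y\bar X)$. For the left side this is sliding $X$ through the seam. For the right side it follows from $RX=\bar XR$.

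A diagram with $k$ blocks meeting both sides factors through $k$ points. By induction on the width, it therefore suffices to treat an identity diagram with class sequence $b_1\cdots b_k$. Both sides vanish unless this sequence is a palindrome. In that case the left side is $\prod_{i\le\lceil k/2\rceil}q_{b_i}$. The right side is the sum of $\tau$ over the mirror-symmetric link states with that class sequence.

Fix the first half of the path of such a state, ending at the central node $h$.

Suppose that $k$ is even, so that $h$ is a word $\eta$. A block meeting both halves is its own mirror image, since otherwise it would cross that image. The open blocks at the centre therefore consist of marked blocks confined to the first half, followed by nested symmetric blocks. Only the outermost symmetric block can be marked. So there is one completion of type $\xi\bar\xi$ for each prefix $\xi$ of $\eta$, and one of type $\xi a\bar\xi$ for each prefix $\xi a$. Their total weight telescopes:

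$$1+\sum_{\xi a\text{ a prefix of }\eta}[\mu(\xi a)-\mu(\xi)]=\mu(h).$$

Suppose that $k$ is odd, so that $h=[\eta',a]$. The same list applies with $\eta=\eta'a$, except that the block of the central point must be symmetric. This excludes the type $\eta\bar\eta$ and leaves $\mu(\eta)+\mu(\eta')=\mu(h)$.

In both cases, summing $\mu(h)$ over the half-paths by (2.3) gives $\prod_{i\le\lceil k/2\rceil}q_{b_i}$. $\Box$

For words in a single letter, (2.10) gives the replacements $c^{(2k+1)}\to c^{(k+1)}$ and $c^{(2k)}\to-c^{(k-1)}$ found in [3].

The same reduction without $R$ shows that $\mathrm{Tr}[(\hat T_\omega)^m]$ is given by (2.7), with paths taken in $\Gamma$. Thus $\hat T_\omega$ and $T_\omega$ have the same characteristic polynomial whenever $\Gamma_*=\Gamma$.

### E. Free strips

A free strip is a cyclic strip in which one layer of longitudinal edges has weight zero. The product $D_1\cdots D_L$ vanishes on $\mathcal W_{L,\omega}$ unless $\omega=\emptyset$. So only this sector survives in Theorem 2.1. For the square lattice,

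$$Z_{\rm free}=\mathrm{Tr}_{\mathcal W_{L,\emptyset}}\big[D_1\cdots D_L\,H_0\,T^{m-1}\big].\tag{2.12}$$

## III. General Results for the Transfer Matrices

### A. Determinants

Put $n=n_{L,\omega}$ and $n'=n_{L-1,\omega}$. By (2.3) and (2.4), $D_i$ is a direct sum of a zero matrix and $n'$ blocks of rank one and trace $q$. Indeed, deleting $z_i$ and one of the equal words $\eta_{i-1},\eta_i$ labels these blocks by the paths of width $L-1$. Likewise, $J_i$ has $n'$ blocks of rank one and trace $1$. Hence

$$\det(v+D_i)=v^{n-n'}(v+q)^{n'},\qquad \det(1+vJ_i)=(1+v)^{n'}.\tag{3.1}$$

Also $\det K_i=\prod_aw_a^{\operatorname{rank}\pi_{i,a}}$. If $q_a=1$, the nodes of class $a$ are leaves, and this rank is $n'$. Multiplying over a period gives $\det T_\omega$ for any strip. For a conventional field this reproduces the square, triangular and honeycomb determinant formulas stated in [3].

### B. Irreducibility

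Let

$$\mathcal Q=\{4\cos^2(\pi/p):p=3,4,\dots\}\cup[4,\infty).$$

This set contains every positive integer. For a uniform field write $W(\omega)=\prod_iw_{\omega_i}$. Classes with equal weights can be merged, so we take the $w_a$ to be distinct.

**Theorem 3.1.** *Fix $L$, class sizes $q_a\in\mathcal Q$, and a uniform field with distinct $w_a>0$. Let $\chi_\omega=\det(\lambda-T_\omega)$ for the period (2.5), where $\omega\in\Gamma_*$ and $|\omega|\le L$. For all but finitely many $u\in\mathbb C$:*

*(i) every $\chi_\omega$ is irreducible in $\mathbb C[\lambda,v_1,\dots,v_L]$;*

*(ii) $\chi_\omega\ne\chi_{\omega'}$ for $\omega\neq\omega'$, unless both words have length $L$ and $W(\omega)=W(\omega')$.*

*For $|\omega|=L$, one has $\chi_\omega=\lambda-v_1\cdots v_L\,W(\omega)$.*

The proof removes one track at a time. To do this we need a class of transverse interactions that is closed under such removal.

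### C. Removing a track

Along a run of the letter $a$, successive nodes of $\Gamma$ have weights $U_{2d}(\sqrt{q_a}/2)$ and $\sqrt{q_a}\,U_{2d+1}(\sqrt{q_a}/2)$, up to a common factor. For $q_a\in\mathcal Q$ these numbers are positive up to their first zero, if there is one. So $\mu>0$ on $\Gamma_*$.

After a diagonal change of basis, the nonzero entries of $D_i$ and $J_i$ become

$$\frac{\sqrt{\mu(z_i)\mu(z_i')}}{\mu(\eta_i)}\qquad\text{and}\qquad\frac{\sqrt{\mu(\eta_i)\mu(\eta_i')}}{\mu(z_i)}.\tag{3.2}$$

We use this basis from now on. The $D_i/q$ are commuting orthogonal projections. The $J_i$ and $\pi_{i,a}$ form another commuting family of orthogonal projections. The operator $D_i$ commutes with $\pi_{k,a}$ for $k\ne i$, and with $J_k$ for $k\neq i-1,i$. Direct multiplication gives $J_iD_iJ_i=J_i$ and $\pi_{i,a}J_i=\pi_{i+1,a}J_i$.

Let $a_i$ be the class of $z_i$, so that functions of the $a_i$ are diagonal operators. A *chain* is an operator

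$$H=\prod_{i=1}^LK_i(a_i)\prod_{i=1}^{L-1}B_i,\qquad B_i=\alpha_i(a_i,a_{i+1})+\beta_i(a_i)J_i,\tag{3.3}$$

in which $K_i,\alpha_i,\beta_i$ are positive functions. For $L=0$, a chain is a positive number. Every chain is positive definite and has nonnegative entries.

Define $\iota_j:\mathcal W_{L-1,\omega}\to\mathcal W_{L,\omega}$ by replacing the word $\eta=\eta_{j-1}$ in a path with

$$\sum_{z\sim\eta}\sqrt{\mu(z)/\mu(\eta)}\ (\eta,z,\eta).$$

From (2.3) and (3.2),

$$\begin{gathered}D_j=\iota_j\iota_j^{T},\qquad \iota_j^T\pi_{j,a}\iota_j=q_a,\qquad \iota_j^TJ_{j-1}J_j\,\iota_j=J_{j-1},\\ \iota_j^TJ_{j-1}\iota_j=\iota_j^TJ_j\iota_j=\iota_j^TJ_j\iota_{j+1}=1.\end{gathered}\tag{3.4}$$

Generators that do not involve track $j$ pass through $\iota_j$, with the obvious renumbering.

It follows that $H'=\iota_j^TH\iota_j$ is a chain of width $L-1$, which we call a *decimation* of $H$. For $1<j<L$, the new bond has

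$$\begin{aligned}\alpha'(a,c)={}&\sum_bq_b\,\alpha_{j-1}(a,b)K_j(b)\alpha_j(b,c)\\&+\beta_{j-1}(a)K_j(a)\alpha_j(a,c)+\alpha_{j-1}(a,c)K_j(c)\beta_j(c),\\ \beta'(a)={}&\beta_{j-1}(a)K_j(a)\beta_j(a).\end{aligned}\tag{3.5}$$

For $j=1<L$, the function $K_2(c)$ is multiplied by $\sum_bq_bK_1(b)\alpha_1(b,c)+K_1(c)\beta_1(c)$. The case $j=L$ is symmetric. For $L=1$ the result is $\sum_bq_bK_1(b)$.

Fix a track $i$ and classes $b,c$ for its two neighbours. Put

$$g_a=\alpha_{i-1}(b,a)K_i(a)\alpha_i(a,c),\qquad g_*=g_c+\alpha_{i-1}(b,c)K_i(c)\beta_i(c).$$

Factors for missing neighbours are omitted, and $g_*$ is omitted for $i=L$. Call $H$ *regular* if $g_1,\dots,g_r,g_*$ are distinct for every choice of $i,b,c$.

**Lemma 3.2.** *Let $H$ be regular. If an eigenvector $\psi\in\mathcal W_{L,\omega}$ of $H$ satisfies $D_i\psi=0$ for all $i$, then $|\omega|=L$.*

*Proof.* We first show by induction on $i$ that $J_i\psi=0$ (for $i<L$) and $D_i\pi_{i,a}\psi=0$ for all $a$.

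Assume $J_{i-1}\psi=0$, which is vacuous for $i=1$. Then $H^k\psi=H_{\rm out}^k\,g^k\psi$ for all $k\geq0$. Here $g=\alpha_{i-1}K_iB_i$, and $H_{\rm out}$ is the product of the factors of $H$ not involving track $i$. The operator $H_{\rm out}$ is invertible and commutes with $D_i$. Since $D_iH^k\psi=0$, we obtain $D_ig^k\psi=0$ for all $k$.

Apply $\pi_{i-1,b}\pi_{i+1,c}$, which commutes with $D_i$ and $g$. On its range,

$$g=\sum_{a\ne c}g_a\pi_{i,a}+g_c(\pi_{i,c}-J_i)+g_*J_i,$$

while for $i=L$ simply $g=\sum_ag_a\pi_{L,a}$. By regularity, each of these projections is a polynomial in $g$. Summing over $b,c$ gives $D_i\pi_{i,a}\psi=0$ and $D_iJ_i\psi=0$. Finally, $J_i\psi=J_iD_iJ_i\psi=0$.

We now show by induction on $i$ that every path in the support of $\psi$ has $|\eta_i|=i$. Assume this for all smaller indices, and take a path in the support.

Suppose that $z_i=z_{i-1}$. The equation $J_{i-1}\psi=0$ relates the coefficient of this path to that of the path with $\eta_{i-1}$ replaced by $\eta_{i-2}$. The latter is outside the support, which is a contradiction. Hence $z_i=[\eta_{i-1},a]$ for some $a$.

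Suppose next that $\eta_i=\eta_{i-1}$. The equation $D_i\pi_{i,a}\psi=0$ involves this path and at most one other, which has $z_i=z_{i-1}$. We have just excluded that path, so this is again a contradiction. Hence $\eta_i=\eta_{i-1}a$. $\Box$

For a chain $H$, define on $\mathcal W_{L,\omega}$

$$P(\lambda;t)=\det(\lambda-VH),\qquad V=\prod_{i=1}^L(1+t_iD_i).\tag{3.6}$$

**Proposition 3.3.** *Let $\omega\in\Gamma_*$ with $|\omega|\le L$. If $H$ and all its iterated decimations are regular, then $P$ is irreducible in $\mathbb C[\lambda,t_1,\dots,t_L]$.*

*Proof.* We use induction on $L$. If $L=|\omega|$, the space has dimension one. So let $L>|\omega|$, and put $n=n_{L,\omega}$ and $n'=n_{L-1,\omega}\ge1$. Factor $P$ into irreducible polynomials that are monic in $\lambda$.

*Step 1: for each $j$, exactly one factor depends on $t_j$, and that factor is simple.*

Let $P'$ be the polynomial (3.6) for the decimation $\iota_j^TH\iota_j$, in the variables $t_i$ with $i\ne j$. Since $D_j=\iota_j\iota_j^T$, the part of $P$ of highest total degree in $(\lambda,t_j)$ is

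$$\det\Big(\lambda-t_jD_j\prod_{i\ne j}(1+t_iD_i)\,H\Big)=\lambda^{n-n'}\cdot t_j^{n'}P'(\lambda/t_j).\tag{3.7}$$

By induction, $t_j^{n'}P'(\lambda/t_j)$ is irreducible. It has degree $n'$ in $t_j$, because $P'(0)\neq0$.

Highest-degree parts multiply, so this polynomial divides the highest-degree part of some factor $f_j$ of $P$. Hence $\deg_{t_j}f_j\ge n'$. But $\deg_{t_j}P\le\operatorname{rank}D_j=n'$. Therefore $P/f_j$ is independent of $t_j$.

*Step 2: $D_j$ annihilates the eigenspaces of every factor other than $f_j$.*

Choose positive $t_i$ at which the product of the distinct factors has simple roots. The matrix $S=V^{1/2}HV^{1/2}$ is positive definite and has characteristic polynomial $P$. For each factor $f$, let $E_f$ be the sum of the eigenspaces of $S$ belonging to its roots. These spaces form an orthogonal decomposition.

Since $D_j^2=qD_j$,

$$\frac{\partial S}{\partial t_j}=\frac{D_jS+SD_j}{2(1+qt_j)}.$$

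Let $\lambda$ be a root of a factor $f\ne f_j$, and let $\Pi$ be its spectral projection. Near the chosen point, $\lambda$ has constant multiplicity and does not vary with $t_j$. First-order perturbation theory gives

$$0=\mathrm{Tr}\Big(\Pi\,\frac{\partial S}{\partial t_j}\Big)=\frac{\lambda}{1+qt_j}\,\mathrm{Tr}(\Pi D_j).$$

Since $\lambda>0$ and $D_j$ is positive semidefinite, $D_j\Pi=0$. Thus $D_jE_f=0$ for $f\ne f_j$, and the range of $D_j$ lies in $E_{f_j}$.

*Step 3: all the $f_j$ coincide.*

If $f_j\ne f_{j+1}$, Step 2 gives $D_jSD_{j+1}=0$. Since $V^{1/2}$ is invertible and commutes with every $D_i$, it follows that $D_jHD_{j+1}=0$.

However, all entries of these matrices are nonnegative, and $H$ is entrywise at least a positive multiple of $J_j$. By (3.4), $D_jJ_jD_{j+1}=\iota_j\iota_{j+1}^T\ne0$. This is a contradiction.

*Step 4: there is no other factor.*

By Steps 2 and 3, any other factor supplies an eigenvector $\psi$ of $S$ with $D_i\psi=0$ for all $i$. Then $V^{1/2}\psi=\psi$, so $\psi$ is an eigenvector of $H$. Lemma 3.2 gives $L=|\omega|$, a contradiction. Hence $P=f_1$. $\Box$

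### D. Proof of Theorem 3.1

Take $H=H_0$ and $t_i=1/v_i$. Then $\chi_\omega$ and $P=P_\omega$ differ only by a rescaling of $\lambda$ and a normalization. By Gauss's lemma, it suffices to treat $P_\omega$.

(i) In each iterated decimation of $H_0$, the functions $K_i,\alpha_i,\beta_i$ are polynomials in $u$ and are positive for $u>0$. At $u=0$, the rules above show that $\beta_i=0$, that $\alpha_i$ is constant, and that $K_i(a)$ is proportional to $w_a$.

Consequently, as $u\to0^+$, the $g_a$ tend to a common positive multiple of the distinct numbers $w_a$. Moreover, $g_*-g_c$ is positive and tends to zero. There are finitely many decimations, so all are regular for $u$ in some interval $(0,u_0)$. On that interval $P_\omega$ is irreducible by Proposition 3.3.

The set of $u\in\mathbb C$ for which $P_\omega$ splits into two monic factors is a finite union of projections of algebraic sets, because the degrees of the factors are bounded. By Chevalley's theorem it is finite or cofinite. It misses $(0,u_0)$, so it is finite.

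(ii) Suppose that $P_\omega=P_{\omega'}$ for infinitely many $u$, and hence for all $u$. By (3.7), the equality passes to every iterated decimation when $u>0$. Here the polynomial of a zero-dimensional space is $1$.

Let $d=|\omega|\le|\omega'|$, and decimate to width $d$. The first polynomial has degree one, so $|\omega'|=d$.

If $d=L$, both spaces consist of a single path on which all $D_i$ and $J_i$ vanish. This gives the stated formula for $\chi_\omega$, and $W(\omega)=W(\omega')$.

If $d<L$, decimate the tracks $k+1,\dots,k+L-d$, where $0\le k\le d$. Put $M_l=\sum_aq_aw_a^l$ and $w_{\omega_0}=w_{\omega_{d+1}}=0$. Expanding $H_0$ in $u$ and using (3.4), the one remaining eigenvalue is

$$W(\omega)M_1^{L-d}\Big\{1+u\Big[\frac{w_{\omega_k}+w_{\omega_{k+1}}}{M_1}+(L-d-1)\frac{M_2}{M_1^2}\Big]+O(u^2)\Big\}.\tag{3.8}$$

For $k=0,1,\dots$ these expressions determine $w_{\omega_1},w_{\omega_2},\dots$ in turn. Since the $w_a$ are distinct, $\omega=\omega'$. $\Box$

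### E. The minimal number of terms

**Corollary 3.4.** *Under the hypotheses of Theorem 3.1, take $u\ne-1$ outside the finite exceptional set. For $(v_1,\dots,v_L)$ outside an algebraic hypersurface, the least order of a constant-coefficient linear recurrence satisfied by $Z(G_m)$ is*

$$N_L^{\min}=\sum_{\omega\in\Gamma_*,\ |\omega|<L}n_{L,\omega}+\#\{W(\omega):\omega\in\Gamma_*,\ |\omega|=L\}.\tag{3.9}$$

*In particular, no expansion $Z(G_m)=\sum_j\gamma_j\lambda_j^m$ has fewer terms.*

*Proof.* The product of the distinct $\chi_\omega$ has degree $N_L^{\min}$. Its discriminant is a nonzero polynomial by Theorem 3.1, and so is its constant term by (3.1). Where neither vanishes, (2.6) is a sum of $N_L^{\min}$ distinct nonzero exponentials. Their coefficients are positive, because $\mu>0$. The Vandermonde determinant excludes a shorter recurrence. $\Box$

For a conventional field with any $w>0$, $w\ne1$, this gives

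$$N_L^{\min}=\begin{cases}2^L,&q=2,\\ 3^L,&q=3,\\ (2\cdot4^L+1)/3,&q=4,\\ \sum_j\binom Lj\binom{2j}j,&\text{real }q\ge5.\end{cases}\tag{3.10}$$

For $q=2,3,4$, the words of $\Gamma_*$ are $2^d$ with $d\le0,1,2$, respectively. The totals follow from the path-counting matrices

$$(2),\qquad\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad\begin{pmatrix}2&1&0\\1&3&1\\0&1&2\end{pmatrix}.$$

For $q\ge5$, the path counts are those of [3]. Thus the upper bound of [3] is attained at every width.

For two classes with $s\ge4$ and $q-s\ge4$, the $2^L$ longest words give $L+1$ values of $W$. Hence

$$N_L^{\min}=N_L-2^L+L+1\sim\tfrac13\,6^L.$$

The triangular period reduces to (2.5) when its diagonal weight is zero. The honeycomb period has two layers of longitudinal edges. Divide it by the weights of one layer and let those weights tend to infinity. It then becomes a cyclic permutation of (2.5), with $w_a^2$ in place of $w_a$.

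A factorization into monic polynomials, or an equality between two characteristic polynomials, would survive these specializations. So irreducibility, the distinctness statement (ii), and the count (3.9) also hold for both lattices when the couplings are generic.

## IV. Some Illustrative Calculations

Take class sizes $(s,q-s)$, field weights $(w,1)$, and all edge weights equal to $v$.

### A. Widths one and two

For $L=1$, Eq. (2.4) gives

$$T_\emptyset=\begin{pmatrix}w(s+v)&s\\ w(q-s)&q-s+v\end{pmatrix},$$

and Theorem 2.1 becomes

$$Z=\mathrm{Tr}[(T_\emptyset)^m]+(s-1)(vw)^m+(q-s-1)v^m,$$

as in [4].

For $L=2$ there is a block of dimension 6 with amplitude $1$. There are two blocks of dimension 5, with amplitudes $s-1$ and $q-s-1$. The words of length two contribute

$$c^{(2)}(s)\,(v^2w^2)^m+2(s-1)(q-s-1)\,(v^2w)^m+c^{(2)}(q-s)\,v^{2m}.$$

This accounts for the nineteen eigenvalues, and the multiplicities, calculated for the square and triangular ladders in [5].

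### B. Width three

For $L=3$ the blocks are as follows:

- one of dimension 22, with amplitude $1$;
- two of dimension 23, with amplitudes $s-1$ and $q-s-1$;
- four of dimension 8, with amplitudes $c^{(2)}(s)$, $c^{(2)}(q-s)$ and, twice, $(s-1)(q-s-1)$;
- eight of dimension one.

For example, the words $112$, $211$ and $121$ together contribute

$$(q-s-1)(3s^2-8s+3)\,(v^3w^2)^m.$$

### C. Exceptional couplings

The exceptional set in Theorem 3.1 can be nonempty. Take a conventional field with $q\ge5$, $L=2$, $\omega=2$ and $u=w-1$. Then $H_0$ equals $w$ on a three-dimensional subspace, spanned by the range of $J_1$ and the two paths containing a node of class 1. Each of $D_1$ and $D_2$ has rank one, so some nonzero vector in this subspace is annihilated by both. The quintic $\chi_\omega$ therefore has the factor $\lambda-v_1v_2w$.

Some dependence of the $v_i$ on the row is also necessary for irreducibility. When all $v_i$ are equal, $T$ commutes with reflection of the square strip. For a conventional field, this same quintic then splits into a quadratic and a cubic [3].

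## References

1. C. M. Fortuin and P. W. Kasteleyn, Physica **57**, 536 (1972).
2. F. Y. Wu, J. Stat. Phys. **18**, 115 (1978).
3. S.-C. Chang and R. Shrock, *Structure of the partition function and transfer matrices for the Potts model in a magnetic field on lattice strips*, arXiv:0907.0925.
4. R. Shrock and Y. Xu, *Weighted-set graph colorings*, J. Stat. Phys. **139**, 27 (2010); *Exact results on Potts model partition functions in a generalized external field and weighted-set graph colorings*, arXiv:1009.1182.
5. S.-C. Chang and R. Shrock, *Exact partition functions for the q-state Potts model with a generalized magnetic field on lattice strip graphs*, arXiv:1506.07392.
6. V. Pasquier, Nucl. Phys. B **285**, 162 (1987).
7. V. Pasquier and H. Saleur, Nucl. Phys. B **330**, 523 (1990).
8. J.-F. Richard and J. L. Jacobsen, *Character decomposition of Potts model partition functions. I. Cyclic geometry*, arXiv:math-ph/0605016.
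9. S. Wang, Commun. Math. Phys. **167**, 671 (1995); T. Banica, Math. Ann. **314**, 763 (1999).
10. J. J. Graham and G. I. Lehrer, Invent. Math. **123**, 1 (1996).
11. Y.-Z. Wang, *Thermal recurrence orders of the Potts model partition function in grid graphs*, arXiv:2608.21789.
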